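\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ten}{\otimes}
\newcommand{\lto}{\multimap}
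\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Chu}{\mathsf{Chu}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\sP}{{\ast}\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\colim}{colim}

\title{Relative Envelopes and 2-Conservativity\\ for Full Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fragments of intuitionistic linear logic, containing $\ten$ and $\one$, whose models all embed fully faithfully in the $\ast$-autonomous models that they freely generate. They are the fragments that omit $\zero$ and those that omit all of $\lto$, $\&$ and $\top$. This extends Shulman's 2-conservativity theorem to terminal objects and exponentials.

For the whole of intuitionistic linear logic, we show that classical logic adds exactly one thing: an isomorphism of strong monads $\top\lto(X\ten\top)\cong(X\lto\zero)\lto\zero$. A model embeds fully faithfully in a $\ast$-autonomous one if and only if it admits such an isomorphism, and 2-conservativity holds once the isomorphism is made part of the structure. In particular, the classically provable intuitionistic sequents are axiomatized by the single scheme $(X\lto\zero)\lto\zero\vdash X\ten\top$.
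\end{abstract}

\section{Introduction}

A model of intuitionistic linear logic (ILL) need not have an involutive negation, but it is often convenient to calculate as though it did. For provability, Schellinx~\cite{Sch} determined when this is safe: classical linear logic (LL) is conservative over a fragment of ILL exactly when the fragment lacks $\zero$ or lacks $\lto$. Laurent~\cite{Lau} found more general syntactic conditions that suffice, and there are analogues without exchange or associativity~\cite{BKKPS,PW}. The corresponding algebraic problem is that of adding an involution to a residuated structure~\cite{GR}.

To calculate with morphisms one needs more. Following Shulman~\cite{Shu}, we say that LL is \emph{2-conservative} over a fragment if, for every model $\cC$ of the fragment, the universal functor from $\cC$ to a $\ast$-autonomous model is fully faithful. Shulman proved this for the fragments with no exponentials and neither of the additive units $\zero$ and $\top$, repairing earlier arguments of~\cite{Has99,HS}. He noted that the polycategorical form of his theorem becomes false when $\top$ is added, and left open whether semantic methods can handle that case.

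We settle the question for all the propositional connectives. With $\ten$ and $\one$ always present, the answer (Theorem~\ref{thm:class}) is this:
\begin{quote}
\emph{LL is 2-conservative over a fragment of ILL if and only if the fragment omits $\zero$, or omits all three of $\lto$, $\&$ and $\top$.}
\end{quote}
So $\top$ and $!$ can both be added to Shulman's theorem. But the boundary is not the one found by Schellinx. When $\zero$ is combined with $\&$ or $\top$, even without $\lto$, classical reasoning creates new morphisms.

This leaves out the most important case, ILL itself, and for it we can say exactly what is missing. Write $\neg X=X\lto\zero$. In a $\ast$-autonomous category $\zero$ is the dual of $\top$, so there is an isomorphism of strong monads
\begin{equation}\label{eq:intro}
\top\lto(X\ten\top)\;\cong\;\neg\neg X .
\end{equation}
This is an instance of the familiar duality between linearly used state and linearly used continuations (cf.~\cite{Has02,MS}). The special feature of this instance is that both sides belong to the intuitionistic language. Our second main result (Theorem~\ref{thm:full}) is that nothing else is added:
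\begin{quote}
\emph{LL is 2-conservative over ILL equipped with an isomorphism of strong monads~\eqref{eq:intro}.}
\end{quote}
It follows that a model of ILL embeds fully faithfully in some model of LL precisely when these two monads are isomorphic. For posets the condition reduces to an inequality, and we find that an intuitionistic sequent is provable in LL precisely when it is provable in ILL from the scheme $\neg\neg X\vdash X\ten\top$. This holds over any intuitionistic theory. Thus Schellinx's counterexample and all others have a common source.

The method is Lafont's gluing argument~\cite{Laf}, in the form that Shulman obtained by combining Hyland's envelope of a polycategory~\cite{Hyl} with double gluing~\cite{HS}. In \S\S\ref{sec:gluing}--\ref{sec:envelopes} we rebuild Shulman's gluing category as an ordinary gluing followed by a Chu construction. This presentation makes it easy to add exponentials, by gluing adjunctions in the manner of~\cite{Has99,HS}.

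The main novelty lies in the polycategories to which the construction is applied. In~\cite{Shu} a model $\cC$ is regarded as a polycategory in which every morphism has exactly one output, and the additive units are not universal there. We supply morphisms with other numbers of outputs. In the absence of $\zero$ they can be borrowed from the target category (\S\ref{sec:class}). In its presence they must be built from $\cC$ itself. For this we show that~\eqref{eq:intro} gives a duality for the objects of the form $X\ten\top$ (\S\ref{sec:state}), and then extend from these objects by a coend (\S\ref{sec:extend}).

\section{Fragments and Universal Functors}\label{sec:fragments}

All monoidal categories, monoidal functors, multicategories and polycategories are symmetric. We suppress associativity and symmetry isomorphisms.

An \textbf{exponential} on a monoidal category $\cC$ is a monoidal comonad $!$ such that the induced monoidal structure on its category of coalgebras $\cC^!$ is cartesian. An \textbf{LNL adjunction} is a strong monoidal functor $F:\cA\to\cC$ from a cartesian monoidal category, together with a right adjoint $U$. It induces an exponential $FU$~\cite{Ben,Mel}. A \textbf{map of LNL adjunctions} consists of strong monoidal functors $\Phi_0:\cA\to\cA'$ and $\Phi:\cC\to\cC'$ with a monoidal isomorphism $F'\Phi_0\cong\Phi F$ whose mate $\Phi_0U\to U'\Phi$ is invertible. In this case $\Phi$ \textbf{preserves exponentials}: it is equipped with a monoidal isomorphism ${!}\Phi\cong\Phi{!}$ compatible with the comonad structures. Conversely, a strong monoidal functor that preserves exponentials gives a map between the coalgebra adjunctions.

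A \textbf{fragment} is a subset $S\subseteq\{\lto,\&,\top,\oplus,\zero,!\}$. An \textbf{$S$-category} is a monoidal category with the structure named in $S$, namely internal-homs, binary products, a terminal object, binary coproducts, an initial object, and an exponential, respectively. We require $\ten$ to preserve the named colimits in each variable. An \textbf{$S$-functor} is a strong monoidal functor preserving this structure.

Throughout we fix fragments $S\subseteq S'$. A \textbf{classical category} is a closed $S'$-category with a chosen dualizing object $\bot$. Thus it is $\ast$-autonomous, with $A^*=A\lto\bot$. A \textbf{classical functor} is a closed $S'$-functor $\pi$ with an isomorphism $\pi\bot\cong\bot$. When $S'$ contains every connective, the classical categories are the models of LL. Our results hold for every choice of $S'$.

From now on $\cC$ is a small $S$-category. An $S$-functor $\Phi:\cC\to\cD$ to a classical category is \textbf{universal} if, for each classical $\cG$, composition with $\Phi$ is an equivalence from the groupoid of classical functors $\cD\to\cG$ to the groupoid of $S$-functors $\cC\to\cG$. Such a $\cD$ can be presented by generators and relations (see~\cite{LNL} for a general framework), but we use only the universal property. It does no harm to let $\cG$ be large, since any set of its objects lies in a small full subcategory closed under all the operations.

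\begin{defn}
A \textbf{relative envelope} of an $S$-functor $\Phi:\cC\to\cD$ to a classical category is a factorization of $\Phi$, up to isomorphism of $S$-functors, as
\[ \cC\xrightarrow{\ \Xi\ }\cG\xrightarrow{\ \pi\ }\cD, \]
where $\cG$ and $\pi$ are classical and $\Xi$ is a fully faithful $S$-functor.
\end{defn}

The following is Lafont's argument.

\begin{lem}\label{lem:lafont}
A universal functor that has a relative envelope is fully faithful.
\end{lem}
\begin{proof}
There is a classical functor $s:\cD\to\cG$ with $s\Phi\cong\Xi$. Then $\pi s\Phi\cong\Phi$, so $\pi s\cong 1_\cD$ and $s$ is faithful. Since $s\Phi$ is fully faithful, so is $\Phi$.
\end{proof}

\section{Gluing}\label{sec:gluing}

Let $\cM$ be a small multicategory. A \textbf{presheaf} on $\cM$ is a presheaf on the free monoidal category it generates, so it has a value $V(\Gamma)$ at each list of objects $\Gamma$. We write $yX=\cM(-;X)$. We say that $V$ \textbf{respects} a morphism $\Theta\to Z$, or a cocone $(X_i\to Z)$, if the induced function
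\[ V(\Gamma,Z)\to V(\Gamma,\Theta),\qquad\text{respectively}\qquad V(\Gamma,Z)\to\lim\nolimits_i V(\Gamma,X_i), \]
is bijective for all $\Gamma$. The \textbf{tensor products} and \textbf{colimits} of $\cM$ are the morphisms and cocones respected by every $yX$. A unit is a tensor product of the empty list.

Suppose that a set of tensor products and colimits is \textbf{distinguished}, and let $\cE$ be the category of presheaves respecting them (compare~\cite[\S\S6--7]{Shu}). It is a small-orthogonality class, hence reflective~\cite{AR}. The internal-hom for Day convolution is $(W\lto V)(\Gamma)=\mathrm{Hom}(W,V(-,\Gamma))$, which lies in $\cE$ whenever $V$ does. By Day's reflection theorem~\cite{Day}, $\cE$ is therefore a complete and cocomplete closed monoidal category, whose multimorphisms and internal-homs are those of presheaves. The Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
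\cE(yX_1,\dots,yX_n;V)\cong V(X_1,\dots,X_n)\qquad\text{and}\qquad (yX\lto V)\cong V(-,X).
\end{equation}
In particular, $y:\cM\to\cE$ is fully faithful and preserves the distinguished tensor products and colimits.

Now let $\cD$ be a closed monoidal category and $\Psi:\cM\to\cD$ a functor of multicategories preserving the distinguished tensor products and colimits. Then $LY=\cD(\Psi-;Y)$ defines a lax monoidal, limit-preserving functor $L:\cD\to\cE$. Let $\cH$ be the comma category $\cE\downarrow L$, with objects $(V,Y,v:V\to LY)$, and let $\rho:\cH\to\cD$ be the projection. The action of $\Psi$ on morphisms gives maps $yX\to L\Psi X$, and so a functor $J:\cM\to\cH$ with $JX=(yX,\Psi X,\Psi)$ and $\rho J=\Psi$.

\begin{lem}\label{lem:glue}\
\begin{enumerate}
\item[(i)] $\cH$ is closed monoidal. A small diagram in $\cH$ has a limit or colimit whenever its image in $\cD$ does. The functor $\rho$ preserves all this structure.
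\item[(ii)] $\cH(JX_1,\dots,JX_n;(V,Y,v))\cong V(X_1,\dots,X_n)$.
\item[(iii)] The $\cE$-component of $JX\lto(V,Y,v)$ is $V(-,X)$.
\item[(iv)] $J$ is fully faithful and preserves the distinguished tensor products and colimits.
\end{enumerate}
\end{lem}
\begin{proof}
Tensor products, the unit, limits and colimits are formed componentwise. Their structure maps come from the lax monoidal structure of $L$ and from the comparisons $\lim LY_i\cong L\lim Y_i$ and $\colim LY_i\to L\colim Y_i$. The internal-hom from $(V',Y',v')$ to $(V,Y,v)$ lies over $Y'\lto Y$, and its $\cE$-component is the pullback of
\[ (V'\lto V)\longrightarrow(V'\lto LY)\longleftarrow L(Y'\lto Y). \]
This proves (i). When $(V',Y',v')=JX$, the right-hand arrow is the bijection $\cD(\Psi-;\Psi X\lto Y)\cong\cD(\Psi-,\Psi X;Y)$, so (iii) follows from~\eqref{eq:yoneda}.

By~\eqref{eq:yoneda}, a morphism as in (ii) is a pair of an element $x\in V(X_1,\dots,X_n)$ and a morphism $f\in\cD(\Psi X_1,\dots,\Psi X_n;Y)$ such that $f=v(x)$. This proves (ii), and hence that $J$ is fully faithful. The rest of (iv) holds because it holds for the components $y$ and $\Psi$.
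\end{proof}

\section{Preserving Exponentials}\label{sec:exp}

We keep the notation of \S\ref{sec:gluing}. Suppose that $\cC$ is a full sub-multicategory of $\cM$ whose tensor products and unit are distinguished, and let $\Phi$ be the restriction of $\Psi$ to $\cC$.

\begin{lem}\label{lem:exp}
If $\cD$ has an exponential, then $\cH$ has an exponential preserved by $\rho$. If moreover $\cC$ has an exponential preserved by $\Phi$, we can arrange that $J|_\cC$ preserves exponentials, and that $\rho J|_\cC=\Phi$ as exponential-preserving functors.
\end{lem}
\begin{proof}
Let $F_\cD\dashv U_\cD$ be the coalgebra adjunction of $\cD$, with $\cB=\cD^!$. For the second claim, let $F:\cA\to\cC$ be the forgetful functor from $\cA=\cC^!$, with right adjoint $U$, and let $\Phi_0:\cA\to\cB$ be induced by $\Phi$. For the first claim alone, let $\cA$ be the terminal category and let $F$ and $\Phi_0$ pick out the units. In both cases $F_\cD\Phi_0\cong\Phi F$ monoidally.

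Day convolution on the presheaf category $\widehat\cA$ is the cartesian product. By its universal property~\cite{IK}, the strong monoidal functor $yF$ extends to a cocontinuous strong monoidal functor $F_\cE:\widehat\cA\to\cE$. This has the right adjoint $U_\cE V=V(F-)$. Define $L_0:\cB\to\widehat\cA$ by $L_0Z=\cB(\Phi_0-,Z)$. Then
\[ U_\cE LY=\cD(\Phi F-,Y)\cong\cB(\Phi_0-,U_\cD Y)=L_0U_\cD Y. \]
This isomorphism is monoidal. Indeed, on either side the lax structure sends $f:\Phi FZ\to Y$ and $f':\Phi FZ\to Y'$ to the composite of $f\ten f'$ with the image of the diagonal of $Z$, and the unit comes from the image of $Z\to1$.

Let $\cH_0=\widehat\cA\downarrow L_0$, which has componentwise finite products. Define $U_\cH:\cH\to\cH_0$ and $F_\cH:\cH_0\to\cH$ by
\[ U_\cH(V,Y,v)=(U_\cE V,U_\cD Y,U_\cE v),\qquad F_\cH(W,Z,w)=(F_\cE W,F_\cD Z,w^\sharp), \]
where $w^\sharp$ is the transpose of $W\to L_0Z\to L_0U_\cD F_\cD Z\cong U_\cE LF_\cD Z$. Transposing both components of a morphism shows that $F_\cH\dashv U_\cH$, with componentwise unit and counit. The functor $U_\cH$ is lax monoidal componentwise. So the induced oplax structure of $F_\cH$ consists of those of $F_\cE$ and $F_\cD$, and is invertible. Thus $F_\cH\dashv U_\cH$ is an LNL adjunction, and the two projections form a map from it to $F_\cD\dashv U_\cD$.

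Finally, let $J_0Z=(\cA(-,Z),\Phi_0Z,\Phi_0)$. The monoidal isomorphisms $F_\cE\cA(-,Z)\cong yFZ$ and $F_\cD\Phi_0Z\cong\Phi FZ$ commute with the structure maps, as one checks on the identity of $Z$. They therefore give a monoidal isomorphism $F_\cH J_0\cong JF$. The components of its mate are $\cA(-,UA)\to\cC(F-,A)$ and $\Phi_0UA\to U_\cD\Phi A$, both of which are invertible. Hence $(J_0,J|_\cC)$ is a map of LNL adjunctions lying over $(\Phi_0,\Phi)$.
\end{proof}

\section{Relative Envelopes}\label{sec:envelopes}

We recall the Chu construction~\cite{Bar79,Bar91}. Let $k$ be an object of a closed monoidal category $\cH$. An object of $\Chu(\cH,k)$ is a pair $A=(A^+,A^-)$ with a pairing $A^+\ten A^-\to k$. A morphism $A\to B$ is a pair of morphisms $A^+\to B^+$ and $B^-\to A^-$ that are adjoint for the pairings. Limits are given by $(\lim A_i^+,\colim A_i^-)$ when these exist, and colimits dually. If $\cH$ has pullbacks then $\Chu(\cH,k)$ is $\ast$-autonomous. The dual of $A$ is $(A^-,A^+)$, the unit is $(\one,k)$, and $A\ten B$ consists of $A^+\ten B^+$ and the pullback of
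\begin{equation}\label{eq:chu}
(A^+\lto B^-)\longrightarrow\big((A^+\ten B^+)\lto k\big)\longleftarrow(B^+\lto A^-).
\end{equation}
The functor $\iota X=(X,X\lto k)$ is fully faithful, strong monoidal, and left adjoint to $(-)^+$.

We call a pairing $X\ten X'\to k$ \textbf{perfect} if both of its transposes are invertible. Pairings $X\ten X'\to k$ correspond to pairings $\iota X\ten\iota X'\to\bot$. A perfect one exhibits $\iota X'$ as the dual of $\iota X$, since then $\iota X\cong(X,X')$ and $\iota X'\cong(X',X)$.

\begin{lem}\label{lem:chu}
Let $\rho:\cH\to\cD$ be as in \S\S\ref{sec:gluing}--\ref{sec:exp} with $\cD$ classical, and let $\rho k=\bot$. Let $\cG$ be the full subcategory of $\Chu(\cH,k)$ on the objects whose pairing is sent by $\rho$ to a perfect one. Then $\cG$ is classical and $\pi=\rho(-)^+:\cG\to\cD$ is a classical functor. The functor $\iota$ lands in $\cG$, preserves colimits and (if $!\in S'$) exponentials, and satisfies $\pi\iota=\rho$.
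\end{lem}
\begin{proof}
Clearly $\cG$ is closed under duals. It contains each $\iota X$, including the unit, because $\rho$ preserves internal-homs and $\bot$ is dualizing. For $A,B\in\cG$, both arrows in~\eqref{eq:chu} are inverted by $\rho$. By Lemma~\ref{lem:glue}(i) their pullback exists and lies over $\rho(A^+\ten B^+)^*$. Hence $\cG$ is closed under tensor products, and so it is $\ast$-autonomous.\footnote{Other pullbacks are not needed. If $\cH$ lacks them, embed it in its presheaf category in a larger universe. This preserves tensor products, internal-homs and existing pullbacks.} The functor $\pi$ is strong monoidal, preserves $\bot$, and preserves duals by the definition of $\cG$. It therefore preserves internal-homs.

If $\cD$ has limits of some shape then it has colimits of the opposite shape, and conversely, and its duality exchanges the two. By Lemma~\ref{lem:glue}(i) and the formula for limits above, $\cG$ has these limits and colimits and $\pi$ preserves them. Being a left adjoint, $\iota$ preserves colimits.

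For the exponential we use the LNL adjunction $\iota F_\cH\dashv U_\cH(-)^+$. Since $(\iota X)^+=X$, both $\iota$ and $(-)^+$ are maps of LNL adjunctions, acting as the identity on $\cH_0$.
\end{proof}

The functor $\iota$ need not preserve internal-homs or limits. To deal with these we use polycategories, writing $\cP(\Gamma;\Delta)$ for the set of morphisms with inputs $\Gamma$ and outputs $\Delta$. The \textbf{co-arity} of such a morphism is the length of $\Delta$, and it is \textbf{co-unary} if this is one. A $\ast$-autonomous category $\cD$ is a polycategory, with $\cD(\Gamma;\Delta)\cong\cD(\Gamma,\Delta^*;\bot)$.

\begin{defn}\label{defn:ext}
A \textbf{polycategorical extension} of $\cC$ is a small polycategory $\cP$ whose objects and co-unary morphisms form the multicategory $\cC$, such that the following canonical functions are bijective for all $\Gamma$ and $\Delta$:
\begin{enumerate}
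\item[(a)] $\cP(\Gamma,A\ten B;\Delta)\to\cP(\Gamma,A,B;\Delta)$ and $\cP(\Gamma,\one;\Delta)\to\cP(\Gamma;\Delta)$;
\item[(b)] $\cP(\Gamma,\colim_iA_i;\Delta)\to\lim_i\cP(\Gamma,A_i;\Delta)$, for the colimits named in $S$;
\item[(c)] $\cP(\Gamma;\Delta,A\lto B)\to\cP(\Gamma,A;\Delta,B)$, if ${\lto}\in S$;
\item[(d)] $\cP(\Gamma;\Delta,\lim_iB_i)\to\lim_i\cP(\Gamma;\Delta,B_i)$, for the limits named in $S$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:env}
An $S$-functor $\Phi:\cC\to\cD$ to a classical category has a relative envelope in each of the following cases.
\begin{enumerate}
\item[(i)] $S\subseteq\{\oplus,\zero,!\}$.
\item[(ii)] $\Phi$ extends to a functor of polycategories $\cP\to\cD$, for some polycategorical extension $\cP$.
\end{enumerate}
In case (ii) there are also functions $\cP(A;\,)\to\cG(\Xi A,\bot)$, natural in $A\in\cC$.
\end{thm}
\begin{proof}
In each case we choose $\cM\supseteq\cC$, an extension $\Psi$ of $\Phi$, and an object $k$ over $\bot$, with the tensor products, unit and named colimits of $\cC$ distinguished. We put $\Xi=\iota J|_\cC$. By Lemmas~\ref{lem:glue}, \ref{lem:exp} and~\ref{lem:chu}, $\Xi$ is fully faithful and strong monoidal, preserves the named colimits and the exponential, and satisfies $\pi\Xi=\Phi$. In case (i) nothing more is required, so we may take $\cM=\cC$ and $k=(L\bot,\bot,1)$.

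For (ii) we adjoin formal duals as in~\cite[\S2]{Shu}. The polycategory $\sP$ has objects $A$ and $\overline A$ for $A\in\cP$, and
\[ \sP(\Gamma,\overline\Pi;\Delta,\overline\Sigma)=\cP(\Gamma,\Sigma;\Delta,\Pi). \]
The identity of $A$ gives a morphism $d_A\in\sP(A,\overline A;\,)$ exhibiting $\overline A$ as a dual of $A$. The given functor extends to $\Psi:\sP\to\cD$ with $\Psi\overline A=(\Phi A)^*$. Let $\cM$ be the multicategory of co-unary morphisms of $\sP$.

Besides the structure already mentioned, we distinguish the mates $(A,\overline B)\to\overline{A\lto B}$ of the evaluation maps, and the cocones $\overline{B_i}\to\overline{\lim_iB_i}$ that are mates of the named limit cones. Conditions (a)--(d) say that every presheaf $\sP(-;\Delta)$ respects all the distinguished morphisms and cocones. In particular they are tensor products and colimits in $\cM$. They are preserved by $\Psi$ because of the following fact about $\ast$-autonomous categories.
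\begin{itemize}
\item[$(\dagger)$] A morphism $(Z,A)\to B$ exhibits $Z$ as $A\lto B$ if and only if its mate $(A,B^*)\to Z^*$ is a tensor product. A cone is a limit if and only if its mate is a colimit.
\end{itemize}

Let $k=(\sP(-;\,),\bot,\Psi)$. By Lemma~\ref{lem:glue}(ii) we have natural bijections
\begin{equation}\label{eq:conull}
\sP(\Gamma;\,)\cong\cH(J\Gamma;k)\cong\cG(\iota J\Gamma;\bot),
\end{equation}
which prove the last claim of the theorem. They also turn $d_A$ into a pairing $JA\ten J\overline A\to k$. By Lemma~\ref{lem:glue}(iii), the $\cE$-components of its two transposes are the bijections
\[ \sP(-;\overline A)\cong\sP(-,A;\,)\qquad\text{and}\qquad\sP(-;A)\cong\sP(-,\overline A;\,). \]
Their $\cD$-components are invertible because $\bot$ is dualizing. So the pairing is perfect, and it exhibits $\iota J\overline A$ as the dual of $\Xi A$.

The mate $m$ of $\ev:(A\lto B,A)\to B$ is characterized by the equation $d_{A\lto B}\circ m=d_B\circ\ev$. By naturality, this equation is preserved by~\eqref{eq:conull}. Thus $\iota Jm$ is the mate of $\Xi(\ev)$. But $\iota Jm$ is a tensor product, since $m$ is distinguished. By $(\dagger)$, $\Xi$ preserves $A\lto B$. In the same way, the mate of the image of a named limit cone is the image of a distinguished colimit, so $\Xi$ preserves the named limits.
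\end{proof}

\section{The 2-Conservative Fragments}\label{sec:class}

We begin with the case left open in~\cite{Shu}.

\begin{thm}\label{thm:zerofree}
If $\zero\notin S$, every $S$-functor $\Phi:\cC\to\cD$ to a classical category has a relative envelope. In particular, the universal one is fully faithful.
\end{thm}
\begin{proof}
Define
\[ \cP(\Gamma;\Delta)=\begin{cases}\emptyset&\text{if }|\Delta|=0,\\ \cC(\Gamma;\Delta)&\text{if }|\Delta|=1,\\ \cD(\Phi\Gamma;\Phi\Delta)&\text{if }|\Delta|\ge2.\end{cases} \]
A composite of morphisms of co-arities $m,n\ge1$ has co-arity $m+n-1$, so it is co-unary only if both factors are. In that case we compose in $\cC$. Otherwise we apply $\Phi$ to any co-unary factor and compose in $\cD$. Each instance of a polycategory axiom is then an instance of the same axiom in $\cC$ or in $\cD$. So $\cP$ is a polycategory, and $\Phi$ extends to a functor $\cP\to\cD$.

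Each of the conditions (a)--(d) concerns a single co-arity. In co-arity one they hold in $\cC$. In higher co-arity they hold because $\Phi$ preserves the structure and $\cD$ is $\ast$-autonomous. Co-arity zero occurs only in (a) and (b). There both sides are empty, since the diagrams in (b) are nonempty. Now apply Theorem~\ref{thm:env}(ii) and Lemma~\ref{lem:lafont}.
\end{proof}

\begin{rmk}
Nothing so far depends on the limits and colimits being finite products and coproducts. The same proof applies if $S$ names any set of shapes of limits and any set of nonempty shapes of colimits.
\end{rmk}

For the negative results we need an observation about a $\ast$-autonomous category $\cD$ with an initial object $\zero$. It has the terminal object $\top=\zero^*$. The object $\zero\ten\top$ is initial, so there is a unique morphism $e:\zero\ten\top\to\bot$. Its transpose $\zero\to\top^*$ is a morphism between initial objects, hence invertible. Therefore
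\begin{equation}\label{eq:flat}
\cD(Y,\zero)\to\cD(Y\ten\top,\bot),\qquad h\mapsto e\circ(h\ten\top)
\end{equation}
is a bijection. Its inverse produces morphisms into $\zero$, and these can depend on the choice of $\bot$.

\begin{eg}\label{eg:graded}
Let $\cV$ be a small version of the category of $\mathbb Z/2$-graded finite sets, with $(X\ten Y)_n=\coprod_{i+j=n}X_i\times Y_j$. It is closed monoidal and has finite limits and colimits. Let $I_i$ be a single point in degree $i$, so that $I_0$ is the unit, $I_1\ten I_1\cong I_0$, and $t=I_0+I_1$ is terminal. Put
\[ \cC=\Chu(\cV,t)=\cV\times\cV^{\mathrm{op}}. \]
This is closed monoidal with finite products and coproducts. The inclusion of finite sets into $\cV$ in degree zero is a strong monoidal left adjoint, and composing it with $\iota$ gives an exponential on $\cC$. So $\cC$ is an $S$-category for every $S$. Since $\iota I_i$ is invertible, $\bot_i=(\iota I_i)^*=(t,I_i)$ is a dualizing object. We obtain two classical categories $\cC_0$ and $\cC_1$ with the same underlying $S$-category.

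In $\cC$ we have $\zero=(\emptyset,t)$. Let $A=\zero\mathbin{\&}\zero=(\emptyset,t+t)$. Morphisms $A\to\zero$ are graded functions $t\to t+t$, and the projections $p_0,p_1$ are the two injections. Let $g:A\to\zero$ be the function that agrees with $p_i$ in degree $i$. Composing with the unique morphism $z_i:\zero\to\bot_i$ restricts a function to degree $i$. Hence
\[ z_0g=z_0p_0,\qquad z_1g=z_1p_1,\qquad p_0\ne p_1. \]
\end{eg}

\begin{thm}\label{thm:class}
The universal functor is fully faithful for every small $S$-category if and only if $\zero\notin S$ or $S\cap\{\lto,\&,\top\}=\emptyset$.
\end{thm}
\begin{proof}
Sufficiency follows from Theorems~\ref{thm:zerofree} and~\ref{thm:env}(i) with Lemma~\ref{lem:lafont}. Conversely, suppose that $S$ contains $\zero$ and at least one of $\lto,\&,\top$. Let $\cC$ be as in Example~\ref{eg:graded} and let $\Phi:\cC\to\cD$ be universal. We show that $\Phi$ is not full.

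Write $c:\zero\ten\top\to\zero$ and $z:\zero\to\bot$ for the unique morphisms in $\cD$, so that $e=zc$. There is a morphism $a:\Phi A\ten\top\to\Phi A$ such that
\[ \Phi p_i\circ a=c\circ(\Phi p_i\ten\top)\qquad(i=0,1). \]
If $\&\in S$, this holds because $\Phi A$ is a product. Otherwise $\Phi$ preserves the terminal object (which is $\zero\lto\zero$ if ${\lto}\in S$), and we apply $\Phi$ to the corresponding morphism of $\cC$. By~\eqref{eq:flat} there is a unique $h:\Phi A\to\Phi\zero$ with
\[ e\circ(h\ten\top)=z\circ\Phi g\circ a. \]

By universality there are classical functors $\pi_i:\cD\to\cC_i$ with $\pi_i\Phi\cong1_\cC$. Suppressing these isomorphisms, we compute in $\cC_i$:
\[ e\circ(\pi_ih\ten\top)=z_i\circ g\circ\pi_ia=z_i\circ p_i\circ\pi_ia=e\circ(p_i\ten\top). \]
By~\eqref{eq:flat} for $\cC_i$, it follows that $\pi_ih=p_i$. If $h$ were $\Phi h'$, we would get $p_0=h'=p_1$, which is false.
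\end{proof}

\begin{rmk}
Faithfulness can fail as well. Let $\cC$ be the cartesian closed category of finite sets, with $\lto,\zero\in S$. Then $\one$ is terminal in $\cD$, so $\bot\cong\zero$, and $\Phi$ inverts each $X\to(X\lto\zero)\lto\zero$. It therefore identifies the two points of a two-element set. This is a form of Joyal's well-known collapse.
\end{rmk}

\section{State and Continuations}\label{sec:state}

For the rest of the paper $S$ contains $\lto$ and $\zero$. Then $\top=\zero\lto\zero$ is terminal, and it is a commutative monoid in a unique way, with unit $u:\one\to\top$. We write
\[ \neg X=X\lto\zero\qquad\text{and}\qquad\St X=\top\lto(X\ten\top). \]
Thus $\St$ is the \textbf{state monad} of the adjunction $(-\ten\top)\dashv(\top\lto-)$. We write $\eta$ and $\ep$ for the unit and counit of this adjunction, and $\tilde g:Y\to(\top\lto Z)$ for the transpose of $g:Y\ten\top\to Z$. Evaluation gives a morphism
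\[ q_X:(X\ten\top)\ten\neg X\to\zero\ten\top. \]
Transposing $q_X\circ(\ep\ten\neg X)$ gives $\St X\ten\neg X\to\St\zero$. Hence any $\tau:\St\zero\to\zero$ determines, by composing and transposing again, morphisms
\[ \theta_X:\St X\to\neg\neg X. \]
By a theorem of Kock~\cite{Kock}, $\tau\mapsto\theta$ is a bijection from $\St$-algebra structures on $\zero$ to morphisms of strong monads $\St\to\neg\neg$.

\begin{defn}
A \textbf{control operator} on $\cC$ is a $\St$-algebra structure $\tau:\St\zero\to\zero$ for which every $\theta_X$ is invertible. Equivalently, it is an isomorphism of strong monads $\St\cong\neg\neg$.
\end{defn}

We will show that a control operator provides a substitute for $\bot$, in the form of a presheaf $\Bbbk$ on the category $\cC$. We write the action of a morphism $f$ on an element $w$ as $w\circ f$. An element of $\Bbbk(X\ten X')$ is a pairing of representables for Day convolution. It is perfect exactly when the induced functions $\cC(Y,X')\to\Bbbk(X\ten Y)$ and $\cC(Y,X)\to\Bbbk(Y\ten X')$ are bijective for all $Y$.

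\begin{lem}\label{lem:perfect}
Let $\tau:\St\zero\to\zero$ be a morphism, $\Bbbk$ a presheaf on $\cC$, and $e\in\Bbbk(\zero\ten\top)$. Suppose that
\begin{enumerate}
\item[(E1)] $e\circ(\tau\ten\top)=e\circ\ep$ in $\Bbbk(\St\zero\ten\top)$, and
\item[(E2)] $h\mapsto e\circ(h\ten\top)$ is a bijection $\cC(Y,\zero)\to\Bbbk(Y\ten\top)$ for all $Y$.
\end{enumerate}
Then $\theta_X$ is invertible if and only if the pairing $e\circ q_X$ of $X\ten\top$ with $\neg X$ is perfect.
\end{lem}
\begin{proof}
One of the two functions induced by the pairing is
\[ \cC(Y,\neg X)\cong\cC(X\ten Y,\zero)\cong\Bbbk(X\ten\top\ten Y), \]
which is always bijective by (E2). Write $\beta_Y:\cC(Y,X\ten\top)\to\Bbbk(Y\ten\neg X)$ for the other.

For $g:Y\ten\top\to\zero\ten\top$, condition (E1) gives $e\circ g=e\circ\ep\circ(\tilde g\ten\top)=e\circ(\tau\tilde g\ten\top)$. So the inverse of the bijection (E2) sends $e\circ g$ to $\tau\tilde g$. Consequently the composite
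\[ \cC(Y,\St X)\cong\cC(Y\ten\top,X\ten\top)\xrightarrow{\beta_{Y\ten\top}}\Bbbk(Y\ten\top\ten\neg X)\cong\cC(Y\ten\neg X,\zero)\cong\cC(Y,\neg\neg X) \]
is composition with $\theta_X$. Thus $\theta_X$ is invertible if and only if every $\beta_{Y\ten\top}$ is.

It remains to show that $\beta_Y$ is a retract of $\beta_{Y\ten\top}$. Restriction along $Y\ten u$ is a map $\beta_{Y\ten\top}\to\beta_Y$ in the arrow category. The multiplication of $\top$ and the unique morphism $\top\ten\zero\to\zero$ induce unital actions
\[ a:(X\ten\top)\ten\top\to X\ten\top\qquad\text{and}\qquad a':\top\ten\neg X\to\neg X. \]
We have $q_X\circ(a\ten1)=q_X\circ(1\ten a')$, because both sides factor through the evaluation map to the initial object $\zero\ten\top\ten\top$. Hence the functions $f\mapsto a\circ(f\ten\top)$ and $w\mapsto w\circ(Y\ten a')$ form a map $\beta_Y\to\beta_{Y\ten\top}$. It is a section because the actions are unital.
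\end{proof}

\begin{prop}\label{prop:canonical}
In a $\ast$-autonomous category $\cD$ with an initial object, there is a unique $\tau$ satisfying (E1) for $\Bbbk=\cD(-,\bot)$ and the unique $e:\zero\ten\top\to\bot$. It is a control operator, and the pairings $e\circ q_X$ are perfect.
\end{prop}
\begin{proof}
Condition (E2) is~\eqref{eq:flat}, and it implies that $\tau$ exists and is unique. Under $\tilde e:\zero\cong(\top\lto\bot)$, the morphism $e$ corresponds to $\ep_\bot$. By naturality of $\ep$, the morphism $\tau$ then corresponds to $\top\lto\ep_\bot$, which is an algebra structure for the monad of the adjunction. The pairing $e\circ q_X$ induces an isomorphism $\neg X\cong(X\ten\top)^*$ by (E2). Since $\bot$ is dualizing, it is perfect, and Lemma~\ref{lem:perfect} applies.
\end{proof}

We call this control operator \textbf{canonical}, and always equip a classical category with it. By uniqueness, it is preserved by classical functors.

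\begin{prop}\label{prop:k}
If $\tau$ is a control operator on $\cC$, define $\Bbbk(Y)$ to be the coequalizer of the functions
\[ \cC(Y,\St\zero\ten\top)\rightrightarrows\cC(Y,\zero\ten\top) \]
induced by $\tau\ten\top$ and $\ep$, and let $e$ be the class of the identity. Then (E1) and (E2) hold, each $e\circ q_X$ is perfect, and $\Bbbk$ takes finite coproducts to products.
\end{prop}
\begin{proof}
Condition (E1) holds by construction. After transposing, $\Bbbk(Y\ten\top)$ is the coequalizer of $\cC(Y,\St\St\zero)\rightrightarrows\cC(Y,\St\zero)$, where the functions are induced by $\St\tau$ and the multiplication of $\St$. As for any algebra, $\tau$ is a split coequalizer of these two morphisms. So $e\circ g\mapsto\tau\tilde g$ is a bijection $\Bbbk(Y\ten\top)\to\cC(Y,\zero)$. It sends $e\circ(h\ten\top)$ to $\tau\eta h=h$, which proves (E2). The pairings are then perfect by Lemma~\ref{lem:perfect}.

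Finally, $\tau\ten\top$ and $\ep$ have the common section $\eta\ten\top$, and reflexive coequalizers of sets commute with finite products.
\end{proof}

\section{Extending a Partial Duality}\label{sec:extend}

Let $\cC$ have a control operator, and let $\Bbbk$ be as in Proposition~\ref{prop:k}. We now construct a polycategorical extension of $\cC$.

Let $\cK\subseteq\cC$ be the full subcategory on the objects of the form $X\ten\top$. For each $K\in\cK$ choose such an $X$ and put $K^\dagger=\neg X$, so that $K$ and $K^\dagger$ are perfectly paired in $\Bbbk$. Call an object \textbf{absorbing} if it is a retract of an object of $\cK$. A tensor product with an absorbing factor is absorbing. So is any object $Y$ with a unital action $Y\ten\top\to Y$, in particular each $K^\dagger$ and each $\top\lto B$.

Let $\widehat\cC$ be the category of presheaves on $\cC$ with Day convolution. Let $\cQ$ be the full sub-polycategory of $\Chu(\widehat\cC,\Bbbk)$ on the objects $\iota\,\cC(-,A)$, which we denote simply by $A$. Since $\iota$ and the Yoneda embedding are fully faithful and strong monoidal, $\cQ$ satisfies condition (a) of Definition~\ref{defn:ext}, and
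\begin{equation}\label{eq:Q}
\cQ(\Gamma;B)=\cC(\Gamma;B),\qquad\cQ(\Gamma;\,)=\Bbbk({\textstyle\bigotimes}\Gamma),\qquad\cQ(\Gamma;\Delta,K)\cong\cQ(\Gamma,K^\dagger;\Delta).
\end{equation}
The last bijection, for $K\in\cK$, is composition with the perfect pairing. We call it \textbf{moving} the output $K$.

In general $\cQ$ does not satisfy (b)--(d). We therefore keep only its morphisms with outputs in $\cK$, and generate the others freely. For $\Delta=(B_1,\dots,B_n)$ put
\[ \cI(\Gamma;\Delta)=\int^{\vec K\in\cK^n}\cC(\vec K,\Delta)\times\cQ(\Gamma;\vec K),\qquad\text{where }\ \cC(\vec K,\Delta)=\prod_i\cC(K_i,B_i). \]
Its elements are classes $[\vec k,f]$, subject to the relations $[\vec k\circ\vec v,f]=[\vec k,\vec v\circ f]$ for $\vec v$ in $\cK^n$. Co-unary morphisms act on the inputs by composition with $f$, and morphisms of the category $\cC$ act on the outputs by composition with $\vec k$. Define $\partial:\cI(\Gamma;\Delta)\to\cQ(\Gamma;\Delta)$ by $\partial[\vec k,f]=\vec k\circ f$.

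\begin{lem}\label{lem:coend}\
\begin{enumerate}
\item[(i)] $\partial$ is bijective if every entry of $\Delta$ is in $\cK$. It is also bijective if $|\Delta|=1$ and $\Gamma$ has an absorbing entry.
\item[(ii)] If $\Delta$ is nonempty, then $[(\vec k,k),f]\mapsto[\vec k,k\circ f]$ is a bijection
\[ \cI(\Gamma;\Delta,B)\cong\int^{\vec K}\cC(\vec K,\Delta)\times\cQ(\Gamma;\vec K,B). \]
\item[(iii)] For each $B\in\cC$, the functor $W_B:[\cK,\Set]\to\Set$ defined by $W_B(G)=\int^K\cC(K,B)\times GK$ preserves finite products.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim of (i) is the Yoneda lemma for coends. By the same lemma, the composition map $\int^K\cC(K,B)\times\cC(Y,K)\to\cC(Y,B)$ is bijective for $Y\in\cK$. It is natural in $Y$, so it is bijective for every absorbing $Y$. This is the second claim.

For (ii), write $\cI(\Gamma;\Delta,B)$ as an iterated coend. Moving the outputs $\vec K$ identifies the inner coend with $\cI(\Gamma,\vec K^\dagger;B)$. As $\vec K$ is nonempty, (i) identifies this with $\cQ(\Gamma,\vec K^\dagger;B)\cong\cQ(\Gamma;\vec K,B)$.

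For (iii), suppose first that $B$ is a retract of $K_0\in\cK$. Then $W_B$ is a retract of evaluation at $K_0$, so it preserves products. For general $B$, consider the diagram
\[ K\xrightarrow{\ j\ }K\ten\top\rightrightarrows K\ten\top\ten\top \]
with $j=K\ten u$ and parallel arrows $j_0=K\ten u\ten\top$ and $j_1=K\ten\top\ten u$. It is natural in $K$, and the multiplication of $\top$ gives a natural common retraction of $j_0$ and $j_1$. For $K\in\cK$ it is a split equalizer, since the action $a:K\ten\top\to K$ satisfies $aj=1$, $(a\ten\top)j_0=1$ and $(a\ten\top)j_1=ja$. Applying $\cC(-,B)$ therefore gives a reflexive coequalizer of presheaves on $\cK$:
\[ \cC(-,\top\lto(\top\lto B))\rightrightarrows\cC(-,\top\lto B)\to\cC(-,B). \]
So $W_B$ is a reflexive coequalizer of $W_{\top\lto(\top\lto B)}\rightrightarrows W_{\top\lto B}$. Both subscripts here are absorbing, and reflexive coequalizers commute with finite products.
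\end{proof}

Now define
\[ \cP(\Gamma;\Delta)=\begin{cases}\cC(\Gamma;\Delta)&\text{if }|\Delta|=1,\\ \cI(\Gamma;\Delta)&\text{otherwise,}\end{cases} \]
and let $\partial:\cP(\Gamma;\Delta)\to\cQ(\Gamma;\Delta)$ be the identity in co-arity one. When $\Gamma$ has an entry in $\cK$, Lemma~\ref{lem:coend}(i) identifies $\cP(\Gamma;\Delta)$ with $\cI(\Gamma;\Delta)$ for \emph{every} $\Delta$. The composite of $f\in\cP(\Gamma;\Delta,B)$ and $g\in\cP(\Sigma,B;\Pi)$ along $B$ is defined by two clauses.
\begin{enumerate}
\item[(C1)] If $f$ is co-unary, then $g\circ f$ is given by the action of $f$ on the input of $g$.
\item[(C2)] Otherwise write $f=[(\vec k,k),f_0]$ with $k:K\to B$. Then $g\circ k$ has an input in $\cK$, so we can write $g\circ k=[\vec l,g_0]$. We put
\[ g\circ f=[(\vec k,\vec l\,),\,g_0\circ_Kf_0], \]
applying $\partial$ if this has co-arity one.
\end{enumerate}

\begin{lem}\label{lem:poly}
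These clauses make $\cP$ a polycategory.
\end{lem}
\begin{proof}
Clause (C2) is well defined. A generating relation in $\vec k$ or in $\vec l$ changes the result by a generating relation. Given $v:K'\to K$ in $\cK$, we have $g\circ kv=[\vec l,g_0\circ v]$, so the representatives $[(\vec k,kv),f_1]$ and $[(\vec k,k),v\circ f_1]$ give the same result.

The following facts are immediate from the clauses. Composition is equivariant for permutations and is preserved by $\partial$. Composing on either side with a morphism of the category $\cC$ is the action described above, so the unit laws hold. Composition is natural with respect to morphisms of $\cC$ in each entry of $\Gamma$, $\Delta$, $\Sigma$ and $\Pi$. It is also dinatural in $B$, meaning that $(g\circ v)\circ f=g\circ(v\circ f)$ for $v:B\to B'$.

Each remaining axiom concerns a directed tree with three vertices labelled by morphisms, and asserts that its two bracketings have the same composite. Their images under $\partial$ agree, since $\cQ$ is a polycategory. By Lemma~\ref{lem:coend}(i), the axiom therefore holds if the composite is co-unary or has all its outputs in $\cK$. We reduce to these two cases.

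Suppose that a label factors at one of its outputs as $v\circ f'$, with $v$ a morphism of $\cC$. If that output feeds a vertex labelled $g$, replace the two labels by $f'$ and $g\circ v$. By naturality and dinaturality, this changes neither composite. If instead it is an output of the whole tree, replace the label by $f'$. Both old composites are then obtained from the new ones by applying $v$. In either case it suffices to prove the axiom for the new tree.

Visit the vertices in an order compatible with the direction of the edges. If the current label is not co-unary, or has an input in $\cK$, then it has the form $[\vec k,f_0]=\vec k\circ[\vec 1,f_0]$, and we remove $\vec k$ as just described. This affects no earlier vertex. At the end, each vertex either has all its outputs in $\cK$, or is co-unary with no input in $\cK$.

If some output of the resulting tree is not in $\cK$, it belongs to a vertex $x$ of the second kind. A vertex that feeds a vertex of the second kind has an output outside $\cK$, so it is of the second kind too. Hence $x$ and all its ancestors are co-unary. No edge joins this set of vertices to any other vertex, so it is the whole tree, and the composite is co-unary.
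\end{proof}

\begin{thm}\label{thm:ext}
$\cP$ is a polycategorical extension of $\cC$, with $\cP(A;\,)=\Bbbk(A)$. Any $S$-functor $\Phi:\cC\to\cD$ to a classical category that preserves the control operator extends to a functor of polycategories $\cP\to\cD$.
\end{thm}
\begin{proof}
In co-arity one, conditions (a)--(d) hold in $\cC$, so consider the other co-arities. Condition (a) passes from $\cQ$ to $\cI$. By~\eqref{eq:Q} and Proposition~\ref{prop:k}, the functor $\cQ(\Gamma,-;\vec K)\cong\cQ(\Gamma,-,\vec K^\dagger;\,)$ takes finite coproducts to products. Applying Lemma~\ref{lem:coend}(iii) once for each output gives (b).

For (c) and (d), $\Delta$ is nonempty and we use Lemma~\ref{lem:coend}(ii). By (C2), that bijection turns composition with a co-unary morphism at $B$ into composition in $\cQ$. Since $\cQ(\Gamma;\vec K,B)\cong\cC(\Gamma,\vec K^\dagger;B)$, the functions
\[ \cQ(\Gamma;\vec K,A\lto B)\to\cQ(\Gamma,A;\vec K,B)\qquad\text{and}\qquad\cQ(\Gamma;\vec K,{\textstyle\prod_i}B_i)\to{\textstyle\prod_i}\cQ(\Gamma;\vec K,B_i) \]
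are bijective. Taking coends gives (c), and also (d) by Lemma~\ref{lem:coend}(iii).

Now let $\Phi$ preserve the control operator. Then $\Phi\tau$ satisfies (E1) in $\cD$, so $e\circ g\mapsto e\circ\Phi g$ is a well-defined natural function $\Bbbk(Y)\to\cD(\Phi Y,\bot)$. Together with $\Phi$, this defines an assignment $\Psi$ on the morphisms of $\cQ$ of co-arity at most one, and it preserves their composites. By Proposition~\ref{prop:canonical} it sends the pairing of $K$ with $K^\dagger$ to a perfect pairing, so outputs $\Phi K$ can be moved in $\cD$.

For $f\in\cQ(\Gamma;\vec K)$, define $\Psi f\in\cD(\Phi\Gamma;\Phi\vec K)$ by moving all the outputs, applying $\Psi$, and moving them back. This commutes with moving any one output, and it agrees with $\Phi$ on co-unary morphisms. Let $g_0$ have outputs in $\cK$, and let $f_0$ either have outputs in $\cK$ or be co-unary. Then $\Psi(g_0\circ f_0)=\Psi g_0\circ\Psi f_0$, since moving all the outputs of the composite reduces this to the case of co-arities at most one.

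We may therefore define $\Psi[\vec k,f]=\Phi\vec k\circ\Psi f$ on $\cI$. In co-arity one this equals $\Phi\partial[\vec k,f]$. Taking $\Phi$ on co-unary morphisms, we obtain an equivariant assignment on $\cP$ that preserves identities and the composites (C1). For (C2), we have $\Phi\vec l\circ\Psi g_0=\Psi(g\circ k)=\Psi g\circ\Phi k$, and hence
\[ \Psi(g\circ f)=(\Phi\vec k,\Phi\vec l\,)\circ\Psi g_0\circ\Psi f_0=\Psi g\circ(\Phi\vec k,\Phi k)\circ\Psi f_0=\Psi g\circ\Psi f.\qedhere \]
\end{proof}

\section{2-Conservativity for Full Linear Logic}\label{sec:full}

Recall that $S$ is now any fragment containing $\lto$ and $\zero$, for instance the whole of ILL.

\begin{thm}\label{thm:full}
Let $\cC$ be a small $S$-category with a control operator. Every $S$-functor $\Phi:\cC\to\cD$ to a classical category that preserves the control operator has a relative envelope in which $\Xi$ preserves it too. The universal such functor is fully faithful.
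\end{thm}
\begin{proof}
Theorems~\ref{thm:ext} and~\ref{thm:env}(ii) give a relative envelope, with natural functions $\Bbbk(A)\to\cG(\Xi A,\bot)$. These send $e$ to the unique morphism $\Xi(\zero\ten\top)\to\bot$. By naturality $\Xi\tau$ satisfies (E1) in $\cG$, so it is the canonical control operator by Proposition~\ref{prop:canonical}. If $\Phi$ is universal among functors preserving the control operator, then $\Xi$ factors through it, and the proof of Lemma~\ref{lem:lafont} applies.
\end{proof}

\begin{cor}\label{cor:embed}
A small $S$-category admits a fully faithful $S$-functor to a classical category if and only if its strong monads $\top\lto(-\ten\top)$ and $(-\lto\zero)\lto\zero$ are isomorphic.
\end{cor}
\begin{proof}
For ``if'', apply Theorem~\ref{thm:full} with $\cD$ the terminal category. Conversely, the canonical control operator of the target is a morphism between objects in the image, so it has a preimage $\tau$. The algebra laws and the invertibility of $\theta_X$ are reflected by a fully faithful $S$-functor.
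\end{proof}

In many cases the control operator is a property rather than a structure, and we get an exact criterion for the universal functor of \S\ref{sec:fragments}. Let $\delta_X:X\ten\top\to\neg\neg X$ be the transpose of $q_X$ followed by $\zero\ten\top\to\zero$.

\begin{cor}\label{cor:idem}
Suppose that $\top\ten\top$ is terminal in $\cC$. Then the universal $S$-functor from $\cC$ to a classical category is fully faithful if and only if every $\delta_X$ is invertible.
\end{cor}
\begin{proof}
Let $Z=X\ten\top$, with its action $a$. The transpose $\tilde a:Z\to(\top\lto Z)$ is a section of $u\lto Z$. So $u\lto Z$ is a retract of $u\lto(\top\lto Z)$, which is invertible because $u\ten\top$ is. Hence $\tilde a:X\ten\top\to\St X$ is invertible.

In particular $\St\zero$ and $\St\St\zero$ are initial. So there is exactly one $\tau:\St\zero\to\zero$, it is an algebra structure, and every $S$-functor to a classical category sends it to the canonical control operator. Moreover $\theta_X\tilde a=\delta_X$, since the transposes of both factor through $q_X$, whose codomain is initial. Thus $\cC$ has a control operator exactly when every $\delta_X$ is invertible. The claim now follows from Theorem~\ref{thm:full} and Corollary~\ref{cor:embed}.
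\end{proof}

The hypothesis holds when $\cC$ is a poset, when its unit is terminal, and when it has a zero object. In the last case $\delta_X$ is a morphism between zero objects, so the universal functor is always fully faithful. The case of posets gives an axiomatization.

\begin{cor}\label{cor:axiom}
Let $\mathcal T$ be a set of intuitionistic sequents in the fragment $S$. A sequent $\Gamma\vdash A$ of this fragment is derivable from $\mathcal T$ in LL if and only if it is derivable, in the corresponding fragment of ILL, from $\mathcal T$ and the scheme
\[ (X\lto\zero)\lto\zero\ \vdash\ X\ten\top. \]
\end{cor}
\begin{proof}
The scheme is derivable in LL, by~\eqref{eq:intro} and $\vdash\top$. This proves ``if''.

Conversely, let $\cC$ be the poset of formulas ordered by intuitionistic derivability from $\mathcal T$ and the scheme. It is an $S$-category in which every $\delta_X$ is invertible. Take $S'$ to contain all the connectives. By Corollary~\ref{cor:idem}, there is a fully faithful $S$-functor $\Phi$ from $\cC$ to a model $\cD$ of LL. Interpret each atom $p$ in $\cD$ as $\Phi p$. Then each formula $B$ of the fragment is interpreted by $\Phi B$, up to isomorphism, and the sequents of $\mathcal T$ are satisfied. By soundness, a derivation of $\Gamma\vdash A$ in LL yields a morphism $\Phi(\bigotimes\Gamma)\to\Phi A$. By fullness, $\bigotimes\Gamma\le A$ in $\cC$.
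\end{proof}

\begin{eg}
Schellinx's counterexample~\cite{Sch} is the sequent
\[ C\lto((\zero\lto X)\lto A),\ (C\lto B)\lto\zero\ \vdash\ A. \]
Intuitionistically $\neg C\vdash C\lto B$, so the second hypothesis gives $\neg\neg C$. The scheme turns this into $C\ten\top$. Since $\top\vdash\zero\lto X$, the first hypothesis then yields $A$.
\end{eg}

\begin{rmk}
The requirement in Theorem~\ref{thm:full} that functors preserve the control operator cannot be dropped. The category of Example~\ref{eg:graded} has a control operator, being $\ast$-autonomous, but we saw that its universal $S$-functor is not full. Note also that Theorem~\ref{thm:full}, unlike Theorem~\ref{thm:zerofree}, uses the fact that the additives are \emph{finite} products and coproducts, through their commutation with reflexive coequalizers. We make no claim there about other limits and colimits.
\end{rmk}

\begin{thebibliography}{99}\small
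\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.
\bibitem{Bar79} M.~Barr. \emph{$\ast$-Autonomous Categories}, with an appendix by P.-H.~Chu. Lecture Notes in Mathematics 752, Springer, 1979.
\bibitem{Bar91} M.~Barr. $\ast$-Autonomous categories and linear logic. \emph{Math. Structures Comput. Sci.} 1 (1991), 159--178.
\bibitem{Ben} P.~N.~Benton. A mixed linear and non-linear logic: proofs, terms and models. In \emph{CSL 1994}, LNCS 933, Springer, 1995.
\bibitem{BKKPS} E.~Blaisdell, M.~Kanovich, S.~Kuznetsov, E.~Pimentel and A.~Scedrov. Explorations in subexponential non-associative non-commutative linear logic (extended version). arXiv:2307.03059, 2023.
\bibitem{Day} B.~Day. A reflection theorem for closed categories. \emph{J. Pure Appl. Algebra} 2 (1972), 1--11.
\bibitem{GR} N.~Galatos and J.~G.~Raftery. Adding involution to residuated structures. \emph{Studia Logica} 77 (2004), 181--207.
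\bibitem{Has99} M.~Hasegawa. Categorical glueing and logical predicates for models of linear logic. Preprint, RIMS, Kyoto University, 1999.
\bibitem{Has02} M.~Hasegawa. Linearly used effects: monadic and CPS transformations into the linear lambda calculus. In \emph{FLOPS 2002}, LNCS 2441, Springer, 2002.
\bibitem{Hyl} J.~M.~E.~Hyland. Proof theory in the abstract. \emph{Ann. Pure Appl. Logic} 114 (2002), 43--78.
\bibitem{HS} M.~Hyland and A.~Schalk. Glueing and orthogonality for models of linear logic. \emph{Theoret. Comput. Sci.} 294 (2003), 183--231.
\bibitem{IK} G.~B.~Im and G.~M.~Kelly. A universal property of the convolution monoidal structure. \emph{J. Pure Appl. Algebra} 43 (1986), 75--88.
\bibitem{Kock} A.~Kock. On double dualization monads. \emph{Math. Scand.} 27 (1970), 151--165.
\bibitem{Laf} Y.~Lafont. \emph{Logiques, cat\'egories et machines}. PhD thesis, Universit\'e Paris 7, 1988.
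\bibitem{Lau} O.~Laurent. Around classical and intuitionistic linear logics. In \emph{LICS 2018}, 629--638.
\bibitem{Mel} P.-A.~Melli\`es. Categorical semantics of linear logic. \emph{Panoramas et Synth\`eses} 27, Soci\'et\'e Math\'ematique de France, 2009.
\bibitem{MS} R.~E.~M\o gelberg and S.~Staton. Linear usage of state. \emph{Log. Methods Comput. Sci.} 10(1:17), 2014.
\bibitem{PW} P.~P\l aczek and C.-S.~Wan. Cyclic nonassociative bilinear logic with additive constants as extension of full nonassociative Lambek calculus. arXiv:2610.40817, 2026.
\bibitem{Sch} H.~Schellinx. Some syntactical observations on linear logic. \emph{J. Logic Comput.} 1 (1991), 537--559.
\bibitem{Shu} M.~Shulman. $\ast$-Autonomous envelopes and conservativity. In \emph{Linearity \& TLLA 2020}, EPTCS. arXiv:2004.08487.
\bibitem{LNL} M.~Shulman. LNL polycategories and doctrines of linear logic. \emph{Log. Methods Comput. Sci.} 19(2), 2023. arXiv:2106.15042.
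\end{thebibliography}

\end{document}
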